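\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title[Large Sums of Fourier Coefficients]{The Classical Conjecture and the Lindel\"of Hypothesis Fail for Cusp Forms on Hecke Groups with Bounded Normalized Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sum $S_f(X)$ of the first $X$ Fourier coefficients of a cusp form of weight $k$ is expected to be $O(X^{\frac{k-1}{2}+\frac14+\epsilon})$. The functional equation and Deligne's bound give this estimate with $\frac13$ in place of $\frac14$, and they give $\frac14$ in mean square. We prove that they do not imply the conjecture.

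For every large level we construct a form $f$ with the functional equation of a newform of that level and with $a(n)=o(n^{\frac{k-1}{2}})$, for which $S_f(X)=\Omega(X^{\frac{k-1}{2}+\frac{21}{80}-\epsilon})$. On the exponent pair conjecture $\frac{21}{80}$ becomes $\frac13$, which is best possible. Unconditionally, the same form satisfies $L(\frac12+it,f)=\Omega(|t|^{\frac12-\epsilon})$, so the convexity exponent cannot be lowered either. The main step is a proof, by sum-product methods, of the Ramanujan bound for Poincar\'e series on Hecke groups with large parameter.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an even integer $k\geq 2$, a positive integer $q$ and a sign $\omega=\pm1$. Let $\F=\F_k(q,\omega)$ be the space of functions
\[
f(z)=\sum_{n\geq1}a(n)e(nz),\qquad e(z)=e^{2\pi iz},
\]
on the upper half-plane that have polynomially bounded coefficients and satisfy
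\begin{equation}\label{eq:fricke}
f(-1/(qz))=\omega(\sqrt q\,z)^kf(z).
\end{equation}
After rescaling $z$, these are the cusp forms on the Hecke group with parameter $\sqrt q$. We write
\[
A(n)=\frac{a(n)}{n^{\frac{k-1}{2}}},\qquad S_f(X)=\sum_{n\leq X}a(n),\qquad L(s,f)=\sum_{n\geq1}\frac{A(n)}{n^s}.
\]
By Hecke's correspondence~\cite{Hecke}, \eqref{eq:fricke} says that
\begin{equation}\label{eq:fe}
\Lambda(s,f):=\Big(\frac{\sqrt q}{2\pi}\Big)^{s}\Gamma\big(s+\tfrac{k-1}{2}\big)L(s,f)=\omega i^k\Lambda(1-s,f),
\end{equation}
with $\Lambda$ entire and bounded in vertical strips. Every newform of weight $k$ on $\Gamma_0(q)$ lies in $\F$ for one choice of $\omega$.

For a newform, Deligne~\cite{Deligne} proved the Ramanujan bound
\begin{equation}\label{eq:ramanujan}
A(n)\ll n^\epsilon,
\end{equation}
and the Classical Conjecture predicts that
\begin{equation}\label{eq:classical}
S_f(X)\ll X^{\frac{k-1}{2}+\frac14+\epsilon}.
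\end{equation}
The principal evidence is the second moment. Chandrasekharan and Narasimhan~\cite{CN} showed that \eqref{eq:classical} is true in mean square. Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} continued the Dirichlet series with coefficients $|S_f(n)|^2$ to the whole plane, and proposed it as a route to pointwise bounds.

The pointwise exponent, however, remains $\frac13$. Hafner and Ivi\'c~\cite{HI} proved $S_f(X)\ll X^{\frac{k-1}{2}+\frac13}$, and Rankin~\cite{Rankin} and Wu~\cite{Wu} used multiplicativity to save a power of $\log X$. Both the mean square estimate and the exponent $\frac13+\epsilon$ need nothing beyond \eqref{eq:fe} and \eqref{eq:ramanujan}. Friedlander and Iwaniec~\cite[Proposition 1.1]{FI} prove the pointwise bound, in every degree, from just such hypotheses, and they conjecture the analogue of \eqref{eq:classical} for automorphic series. A companion conjecture of theirs on dual sums was disproved in degree at least four by Nguyen-Dang~\cite{ND}, without consequence for \eqref{eq:classical}.

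It is therefore natural to ask whether \eqref{eq:fe} and \eqref{eq:ramanujan} already force \eqref{eq:classical}, or the Lindel\"of hypothesis for $L(s,f)$. Conrey and Ghosh~\cite{CG} found Dirichlet series with a functional equation but no Euler product that violate the Lindel\"of hypothesis as the \emph{conductor} varies. We show that both statements fail for a single fixed form.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and $q\geq q_0(\epsilon)$. There is an $f\in\F_k(q,\omega)$ with real coefficients and with $A(n)\to0$ such that
\begin{equation}\label{eq:mainsum}
S_f(X)=\Omega\big(X^{\frac{k-1}{2}+\frac14+\frac1{80}-\epsilon}\big)
\end{equation}
and
\begin{equation}\label{eq:mainL}
L(\tfrac12+it,f)=\Omega\big(|t|^{\frac12-\epsilon}\big).
\end{equation}
\end{theorem}

The exponent $\frac12$ in \eqref{eq:mainL} is that of the convexity bound, so it is optimal. For comparison, cusp forms of level one satisfy Good's bound $O(|t|^{\frac13+\epsilon})$~\cite{Good}. The exponent $\frac14+\frac1{80}=\frac{21}{80}$ in \eqref{eq:mainsum} is limited only by what is known about exponential sums.

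\begin{theorem}\label{thm:pairs}
Let $(\kappa,\ell)$ be an exponent pair with $\ell<1$. Then Theorem~\ref{thm:main} holds with $\frac{21}{80}$ replaced by
\[
\vartheta(\kappa,\ell)=\frac{2-2\ell}{5+2\kappa-4\ell}.
\]
In particular, on the exponent pair conjecture it holds with $\vartheta(0,\frac12)=\frac13$.
\end{theorem}

The exponent pair conjecture implies the exponent $\frac14$ in the circle and divisor problems. By Theorem~\ref{thm:pairs} it also implies that no exponent below $\frac13$, valid for all levels, can be deduced from \eqref{eq:fe} and \eqref{eq:ramanujan}.

\begin{remark}
We neither prove nor disprove \eqref{eq:classical} for congruence subgroups. Our forms live on groups of infinite covolume. They do, however, come arbitrarily close to newforms. Let $\F^0\subset\F$ be the subspace on which $A(n)\to0$, with norm $\|f\|=\sup_n|A(n)|$. The proof shows that the real forms in $\F^0$ that obey either bound in Theorem~\ref{thm:main} with $O$ in place of $\Omega$ make up a meagre subspace. Hence the normalized eigenvalues of any newform on $\Gamma_0(q)$ can be changed by a null sequence, as small as we please, so that \eqref{eq:fe} is preserved and \eqref{eq:mainsum} and \eqref{eq:mainL} hold.
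\end{remark}

Hecke showed that $\F$ is infinite-dimensional when $q>4$. The difficulty is to keep the coefficients small for \emph{all} $n$. Let $p(m,n)$ be the $m$th normalized coefficient of the $n$th Poincar\'e series in $\F$, defined in Section~\ref{sec:decomposition}. The triangle inequality gives roughly $p(m,1)\ll m^{\delta-\frac12}$, where $\delta$ is the critical exponent of the group. Because the group has a cusp, $\delta>\frac12$ for every $q$~\cite{Beardon}. We obtain a saving that does not depend on $q$, and this overcomes the loss once $q$ is large.

\begin{theorem}\label{thm:decay}
There are absolute constants $\eta>0$ and $q_0$ such that, for $q\geq q_0$,
\[
p(m,n)\ll_{k,q} m^{-\eta}\qquad\text{whenever }1\leq n\leq m^\eta.
\]
\end{theorem}

We prove this in Section~\ref{sec:decay}. The central argument is adapted from Bourgain and Dyatlov~\cite{BD}, who used Bourgain's sum-product theorem~\cite{Bourgain1} to obtain Fourier decay for limit sets of convex cocompact groups, at a rate depending only on $\delta$. Fourier decay in the presence of parabolic points is studied in~\cite{LPS}. Here we need a rate that is uniform in the group, and we treat deep excursions into the cusp by van der Corput's method. In Sections~\ref{sec:sums} and~\ref{sec:L} we combine Poincar\'e series to prescribe the coefficients on one dyadic range while controlling all the others.

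\subsection*{Questions Left Open}

It would be good to reach $\frac13$ in \eqref{eq:mainsum} unconditionally. The only obstacle in our construction is the use of an exponent pair in Lemma~\ref{lem:seed1}, where square-root cancellation would suffice. We also do not know whether Theorem~\ref{thm:decay} holds for every $q>4$, and we do not compute $q_0$.

\section{Basic Tools and Notation}

Throughout, $\lambda=\sqrt q\geq200$. We fix a smooth function $W\neq0$, supported in $[1,2]$, with $0\leq W\leq1$. Implied constants may depend on $k$, $q$, $\epsilon$, $W$ and the exponent pair, except that those occurring inside an exponent are absolute. The symbol $\E$ denotes the average over a finite set. The space $\F^0$ is a Banach space, since convergence in $\|\cdot\|$ implies locally uniform convergence and so preserves \eqref{eq:fricke}.

\subsection{Bessel functions and Voronoi summation}

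For an integer $r\geq0$ we have $|J_r(z)|\leq e^{|\Im z|}$. For $t>0$ we have $|J_r'(t)|\leq1$ and
\begin{equation}\label{eq:bessel}
J_r(t)=e^{it}U_r(t)+e^{-it}\overline{U_r(t)},\qquad t^jU_r^{(j)}(t)\ll_{r,j}(1+t)^{-\frac12}.
\end{equation}
Also $J_{k-1}(t)\ll t$ and $2J_{k-1}'=J_{k-2}-J_k$. By Mellin inversion, \eqref{eq:fe} gives the Voronoi formula
\begin{equation}\label{eq:voronoi}
\sum_{n\geq1}A(n)F(n)=\frac{2\pi\omega i^k}{\lambda}\sum_{m\geq1}A(m)\int_0^\infty F(t)J_{k-1}\Big(\frac{4\pi\sqrt{mt}}{\lambda}\Big)\,dt
\end{equation}
for $f\in\F$ and $F\in C_c^\infty(0,\infty)$.

\subsection{Exponential sums}

Let $I\subset[N,2N]$ be an interval, let $\psi$ be smooth and real on $I$, and put $Z=\sum_{n\in I}e(\psi(n))$. We use four standard estimates from~\cite[Chapters 2 and 3]{GK}.
\begin{enumerate}
\item[(E1)] If $\psi'$ is monotone and stays at distance $\gg1$ from $\mathbb{Z}$, then $Z\ll1$.
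\item[(E2)] If $|\psi''|\asymp\mu$, then $Z\ll N\mu^{\frac12}+\mu^{-\frac12}$.
\item[(E3)] If $|\psi^{(j)}|\asymp_jFN^{-j}$ for $j\geq1$, where $N^{\frac12}\ll F\leq N^B$, then $Z\ll_B N^{1-c(B)}$ for some $c(B)>0$.
\item[(E4)] Let $(\kappa,\ell)$ be an exponent pair, so that $0\leq\kappa\leq\frac12\leq\ell\leq1$. There are $P$ and $c>0$ with the following property. If $K\geq1$ and the first $P$ derivatives of $\psi$ agree with those of $2K\sqrt{Nt}$ up to relative error $c$, then $Z\ll K^\kappa N^\ell$.
\end{enumerate}
The $A$ and $B$ processes, applied in that order to Bourgain's pair $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$~\cite{Bourgain2}, give exponent pairs arbitrarily close to $(\frac{55}{194},\frac{110}{194})$. At this point $\vartheta=\frac{21}{80}$, so Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:pairs}. The classical pair $(\frac27,\frac47)$ already gives $\vartheta=\frac6{23}>\frac14$.

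\subsection{A sum-product estimate}

The next lemma is the main theorem of Orponen, de Saxc\'e and Shmerkin~\cite{OSS}, for three measures and the exponents $s_1=s_2=s_3=\frac25$, whose sum exceeds $1$. Their regularized energy at scale $|\Theta|^{-1}$ is bounded by a constant times the double integral below.

\begin{lemma}\label{lem:sumproduct}
There is an absolute $\rho\in(0,1)$ such that the following holds for all real $\Theta$ with $|\Theta|$ large. If $\mu_1,\mu_2,\mu_3$ are probability measures on $[-1,1]$ with
\[
\iint\big(|\Theta|^{-1}+|t-t'|\big)^{-\frac25}\,d\mu_i(t)\,d\mu_i(t')\leq|\Theta|^\rho\qquad(i=1,2,3),
\]
then
\[
\Big|\iiint e(\Theta t_1t_2t_3)\,d\mu_1(t_1)\,d\mu_2(t_2)\,d\mu_3(t_3)\Big|\leq|\Theta|^{-\rho}.
\]
\end{lemma}

\section{Decomposition of Poincar\'e Series}\label{sec:decomposition}

The Hecke group $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ generated by $T:z\mapsto z+\lambda$ and $S:z\mapsto-1/z$ is the free product $\langle T\rangle*\langle S\rangle$. We use this to index its double cosets.

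A \emph{word} is a finite, possibly empty, sequence $w=(j_1,\dots,j_r)$ of nonzero integers. Its length is $|w|=r$. Put
\[
g_j=ST^j=\begin{pmatrix}0&-1\\1&\lambda j\end{pmatrix},\qquad g_w=g_{j_1}\cdots g_{j_r}=\begin{pmatrix}*&B_w\\C_w&D_w\end{pmatrix}.
\]
Each $g_j$ maps $[-1,1]$ into $[-\frac1{100},\frac1{100}]$. Hence $D_w\neq0$, and we may define
\[
x_w=B_w/D_w=g_w(0),\qquad y_w=-C_w/D_w,\qquad c_w=|D_w|.
\]
The automorphy factor of $g_w$ is $D(w,x):=C_wx+D_w=D_w(1-y_wx)$. It satisfies
\begin{equation}\label{eq:cocycle}
D(uv,x)=D(u,g_vx)D(v,x),\qquad g_wx-g_wx'=\frac{x-x'}{D(w,x)D(w,x')}.
\end{equation}
Multiplying matrices gives
\begin{equation}\label{eq:concat}
\begin{gathered}
D_{uv}=D_uD_v(1-y_ux_v),\\
x_{uv}=x_u+\frac{x_v}{D_u^2(1-y_ux_v)},\qquad y_{uv}=y_v+\frac{y_u}{D_v^2(1-y_ux_v)}.
\end{gathered}
\end{equation}
For a single letter, $D_j=\lambda j$ and $x_j=y_j=-1/(\lambda j)$. By induction, reversing a word preserves $D_w$ and exchanges $x_w$ with $y_w$. Therefore $|x_w|,|y_w|\leq\frac1{100}$, and
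\begin{equation}\label{eq:size}
\prod_{i}\tfrac12\lambda|j_i|\leq c_w\leq\prod_i2\lambda|j_i|.
\end{equation}
To isolate one letter, write $w=ujv$ and $z=\lambda j+y_u+x_v$. Then \eqref{eq:concat} gives
\begin{equation}\label{eq:letter}
D_w=D_uD_vz,\qquad x_w=x_u-\frac1{c_u^2z},\qquad y_w=y_v-\frac1{c_v^2z}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $0<\sigma\leq\frac12$ and let $q$ be large in terms of $\sigma$. Then for $Y\geq1$,
\[
\sum_{c_w\leq Y}\frac{\lambda^{|w|/2}}{c_w}\leq2Y^\sigma,\qquad\sum_{c_w>Y}\frac1{c_w^2}\leq2Y^{\sigma-1}.
\]
\end{lemma}

\begin{proof}
For large $q$ we have $\sum_{j\neq0}\lambda^{\frac12}(\frac12\lambda|j|)^{-1-\sigma}\leq4\lambda^{-\frac12}\zeta(1+\sigma)\leq\frac12$. Summing over the length and using \eqref{eq:size} gives $\sum_w\lambda^{|w|/2}c_w^{-1-\sigma}\leq2$. Both bounds follow.
\end{proof}

Let $\chi$ be the character of $\Gamma$ with $\chi(T)=1$ and $\chi(S)=\omega$. For $n\geq1$ define
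\[
P_n(z)=\sum_{\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\langle T\rangle\backslash\Gamma}\chi(\gamma)(cz+d)^{-k}e\Big(\frac{n\gamma z}{\lambda}\Big),\qquad f_n(z)=n^{\frac{k-1}{2}}P_n(\lambda z).
\]

\begin{proposition}
For large $q$ we have $f_n\in\F$. Its normalized coefficients are
\begin{equation}\label{eq:p}
p(m,n)=\delta_{m,n}+\frac{2\pi i^{k}}{\lambda}\sum_w\frac{\omega^{|w|+1}}{c_w}\,e\Big(\frac{mx_w+ny_w}{\lambda}\Big)J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{\lambda c_w}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Every element of $\Gamma$ outside $\langle T\rangle$ is uniquely of the form $T^hg_wST^{h'}$. If $g_wS=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $|c|=c_w$, $a/c=x_w$ and $d/c=y_w$. Since $\sum_wc_w^{-2}<\infty$, the series $P_n$ converges absolutely and locally uniformly. Thus $P_n(-1/z)=\omega z^kP_n(z)$, which is \eqref{eq:fricke} for $f_n$.

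Poisson summation in $h'$, as in~\cite[\S3.2]{Iwaniec}, gives \eqref{eq:p} with $x_w$ and $y_w$ exchanged. Reversing the words exchanges them back. Finally, \eqref{eq:p} shows that $p(m,n)\ll\sqrt{mn}$.
\end{proof}

\section{Decay of the Coefficients $p(m,n)$}\label{sec:decay}

In this section we prove Theorem~\ref{thm:decay}. We first choose a small absolute constant $\alpha$, and then an absolute constant $\eta\leq\alpha/100$. We take $q$ large enough for Lemma~\ref{lem:count} to hold with $\sigma=\eta$. We may assume that $m$ is large.

\subsection{Reduction to boxes}

Call a word \emph{main} if
\[
m^{\frac12-10\eta}\leq c_w\leq m^{\frac12+10\eta}\qquad\text{and}\qquad\lambda^{|w|}\leq m^{4\eta}.
\]
We estimate the other terms of \eqref{eq:p} in absolute value, using Lemma~\ref{lem:count}. When $c_w$ is too small the Bessel factor is $O(m^{-5\eta})$, so these words give $O(m^{-4\eta})$. When $c_w$ is too large it is $O(\sqrt{mn}/c_w)$, so these give $O(m^{-8\eta})$. The remaining words that are too long give $O(m^{\eta-2\eta})$. The total is $O(m^{-\eta})$.

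A \emph{box} is a set of words $I_1\times\dots\times I_r$, where each $I_i$ is $\pm([J_i,2J_i)\cap\mathbb{Z})$ for some $J_i\in\{1,2,4,\dots\}$. The boxes partition the set of words. By the previous paragraph, we need only consider boxes $\mathcal W$ that contain a main word.

A \emph{block} of $\mathcal W$ is a product of consecutive factors $I_i$. For every block $\mathcal U$, \eqref{eq:size} and $(4\lambda)^r\leq m^{8\eta}$ give
\begin{equation}\label{eq:block}
|\mathcal U|\leq c_u\leq m^{8\eta}|\mathcal U|\qquad(u\in\mathcal U).
\end{equation}
In particular $m^{\frac12-18\eta}\leq|\mathcal W|\leq m^{\frac12+10\eta}$. Moreover $c_w\leq m$ on $\mathcal W$ and $\sum_{w\in\mathcal W}c_w^{-1}\geq m^{-8\eta}$. By Lemma~\ref{lem:count}, there are at most $2m^{9\eta}$ such boxes.

Up to a constant factor, the contribution of $\mathcal W$ to \eqref{eq:p} is
\[
R(\mathcal W)=\E_{w\in\mathcal W}\,\Phi(w)e\Big(\frac{mx_w}{\lambda}\Big),\qquad\Phi(w)=\frac{|\mathcal W|}{c_w}e\Big(\frac{ny_w}{\lambda}\Big)J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{\lambda c_w}\Big).
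\]
We have $|\Phi|\leq1$. Both $n$ and $\sqrt{mn}/|\mathcal W|$ are at most $m^{20\eta}$, so for $w,w'\in\mathcal W$,
\begin{equation}\label{eq:lipschitz}
\Phi(w)-\Phi(w')\ll m^{20\eta}\big(|\log c_w-\log c_{w'}|+|y_w-y_{w'}|\big).
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
R(\mathcal W)\ll m^{-\beta+20\eta}
\end{equation}
for an absolute $\beta>0$ that does not depend on $\eta$. Theorem~\ref{thm:decay} follows on taking $\eta\leq\beta/30$.

\subsection{Boxes with a large letter}

Suppose that some $J=J_i$ is at least $m^\alpha$. Write $w=ujv$ with $j\in I_i$, and fix $u$ and $v$. By \eqref{eq:letter}, $\log c_w$ and $y_w$ are monotone in $j$ with variation $O(1)$. Hence $\Phi$ has total variation $O(m^{20\eta})$ in $j$.

Apart from a constant, the phase $mx_w/\lambda$ equals $-m/(\lambda^2c_u^2(j+\tau))$, where $|\tau|\leq\frac12$. Its $l$th derivative has size $FJ^{-l}$, with $F=m/(\lambda^2c_u^2J)$. Since $c_uJ\leq m^{8\eta}|\mathcal W|\leq m^{\frac12+18\eta}$, we have
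\[
J^{\frac12}\leq Jm^{-36\eta}\ll F\leq m\leq J^{1/\alpha}.
\]
Estimate (E3) and partial summation give \eqref{eq:goal} for any $\beta\leq\alpha c(1/\alpha)$.

\subsection{Boxes with small letters}

From now on, every $J_i$ is less than $m^\alpha$. The points $x_u$ and $y_u$ are then spread out like a set of dimension $\frac12$.

\begin{lemma}\label{lem:frostman}
Let $\mathcal U$ be a block and let $I$ be an interval of length $\delta$. The proportion of $u\in\mathcal U$ with $x_u\in I$ is $O(m^{2\alpha}\delta^{\frac12}+|\mathcal U|^{-1})$. The same holds for $y_u$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the product of the cardinalities of the first $i$ factors of $\mathcal U$. Suppose that $u$ and $u'$ differ within their first $i$ letters. Apply \eqref{eq:letter} at the first place where they differ. The two values of $z$ are at least $1$ apart, so \eqref{eq:block} gives
\[
|x_u-x_{u'}|\geq(3\lambda m^{8\eta}Q_i)^{-2}.
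\]
Take the largest $i$ for which the right side exceeds $\delta$, or $i=0$ if there is none. All $u$ with $x_u\in I$ share their first $i$ letters, so their proportion is at most $Q_i^{-1}$. Either $Q_i=|\mathcal U|$, or else $Q_i\geq m^{-\alpha}Q_{i+1}\gg m^{-\alpha-8\eta}\delta^{-\frac12}$. The claim for $y_u$ follows by reversal.
\end{proof}

Put $V=m^{1/50}$. Since $\frac{22}{50}<\frac12$, for small $\alpha$ we can cut $\mathcal W$ into blocks
\[
\mathcal W=\mathcal U\times\mathcal V,\qquad\mathcal U=\mathcal A_0\times\mathcal B_1\times\mathcal A_1\times\mathcal B_2\times\mathcal A_2\times\mathcal B_3\times\mathcal A_3,
\]
with $V\leq|\mathcal V|\leq Vm^\alpha$ and with $|\mathcal A_i|,|\mathcal B_i|\geq V^3$ for all $i$.

\begin{lemma}\label{lem:sigma}
If the absolute constant $\alpha$ is small enough, then
\[
\Sigma:=\E_{v,v'\in\mathcal V}\Big|\E_{u\in\mathcal U}\,e\Big(\frac{m(x_{uv}-x_{uv'})}{\lambda}\Big)\Big|\ll m^{-\rho/200}.
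\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frostman}, the pairs with $|x_v-x_{v'}|\leq V^{-1}$ contribute $O(m^{2\alpha}V^{-\frac12})$. Fix any other pair, and write $x=x_v$ and $x'=x_{v'}$.

We first factor the phase. Write $u=a_0b_1a_1b_2a_2b_3a_3$. For $|t|\leq1$ we have $g_{a_i}t=x_{a_i}+O(V^{-6})$, by \eqref{eq:cocycle} and \eqref{eq:block}. The cocycle relation therefore gives
\[
D(u,x)=\big(1+O(V^{-6})\big)D(a_3,x)\prod_{i=1}^3D(a_{i-1}b_i,x_{a_i}),
\]
and likewise for $x'$. Put
\[
\zeta_i(b_i)=\Big(\frac{|\mathcal A_{i-1}||\mathcal B_i|}{2D(a_{i-1}b_i,x_{a_i})}\Big)^2,\qquad\Theta=\frac{64m(x-x')}{\lambda D(a_3,x)D(a_3,x')\prod_{i=1}^3|\mathcal A_{i-1}|^2|\mathcal B_i|^2}.
\]
By \eqref{eq:block}, we have $m^{-16\eta}\ll\zeta_i\leq1$ and $|\Theta|=|x-x'|V^2m^{O(\alpha)}$. Thus $V^{\frac12}\leq|\Theta|\leq V^3$ when $\alpha$ is small. The second identity in \eqref{eq:cocycle} now gives
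\begin{equation}\label{eq:product}
\frac{m(x_{uv}-x_{uv'})}{\lambda}=\Theta\,\zeta_1(b_1)\zeta_2(b_2)\zeta_3(b_3)+O(V^{-3}).
\end{equation}
Once $a_0,\dots,a_3$ are fixed, $\Theta$ is constant and the three factors $\zeta_i(b_i)$ vary independently.

Next we bound the energies. Put $\delta_0=V^{-3}$ and
\[
\mathcal E_i=\E_{b,b'\in\mathcal B_i}\big(\delta_0+|\zeta_i(b)-\zeta_i(b')|\big)^{-\frac25}.
\]
We claim that $\E_{a_{i-1}}\mathcal E_i\ll m^{O(\alpha)}$, uniformly in $a_i$. Fix $a_i$, $b$ and $b'$, and let $t=g_bx_{a_i}$ and $t'=g_{b'}x_{a_i}$. Since
\[
D(ab,x_{a_i})=D_a(1-y_at)D(b,x_{a_i}),
\]
we have $\log\zeta_i(b)-\log\zeta_i(b')=h(y_{a_{i-1}})$, where $h$ does not depend on $a_{i-1}$ and
\[
h'(y)=\frac{2(t-t')}{(1-yt)(1-yt')}.
\]
On $[-1,1]$, then, $h$ is monotone with $|h'|\geq|t-t'|$. If $y^*$ minimizes $|h|$ on this interval, it follows that $|h(y)|\geq|t-t'||y-y^*|$. Using $\zeta_i\gg m^{-16\eta}$ and $t-t'=x_b-x_{b'}+O(V^{-6})$, we obtain
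\[
\delta_0+|\zeta_i(b)-\zeta_i(b')|\gg m^{-16\eta}\big(\delta_0+|x_b-x_{b'}|\big)\big(\delta_0+|y_{a_{i-1}}-y^*|\big).
\]
Raise this to the power $-\frac25$. Average first over $a_{i-1}$ and then over $b$. Since $\frac25<\frac12$, Lemma~\ref{lem:frostman} and a dyadic decomposition bound each of the two averages by $O(m^{2\alpha})$. This proves the claim.

By Markov's inequality, $\mathcal E_1,\mathcal E_2,\mathcal E_3\leq V^{\rho/2}\leq|\Theta|^\rho$ for all but a proportion $O(m^{O(\alpha)}V^{-\rho/2})$ of the tuples $(a_0,\dots,a_3)$. For each remaining tuple, Lemma~\ref{lem:sumproduct} applies to the distributions of the $\zeta_i$, because $\delta_0\leq|\Theta|^{-1}$. With \eqref{eq:product}, it bounds the average over $b_1,b_2,b_3$ by $O(V^{-\rho/2})$. Altogether $\Sigma\ll m^{O(\alpha)-\rho/100}$, which suffices.
\end{proof}

It remains to restore the weight $\Phi$. Let $\beta\leq\rho/2000$. Split $\mathcal V$ into $O(m^{4\beta})$ classes $\mathcal C$, on each of which $\log c_v$, $x_v$ and $y_v$ vary by at most $m^{-\beta}$. By \eqref{eq:concat} and \eqref{eq:lipschitz}, for fixed $u$ the weight $\Phi(uv)$ varies by $O(m^{-\beta+20\eta})$ as $v$ runs through a class. Hence
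\[
R(\mathcal W)\ll m^{-\beta+20\eta}+\sum_{\mathcal C}\E_{u\in\mathcal U}\Big|\E_{v\in\mathcal V}\mathbf 1_{\mathcal C}(v)\,e\Big(\frac{mx_{uv}}{\lambda}\Big)\Big|.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sigma}, each summand is at most $\Sigma^{\frac12}\ll m^{-5\beta}$. This gives \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:decay}. \qed

\section{Large Sums of Fourier Coefficients}\label{sec:sums}

\subsection{Prescribing coefficients on a dyadic range}

Let $N$ be large. For a sequence $b(n)$ supported in $[N/2,3N]$, put
\[
G_b(\theta,\xi)=\sum_nb(n)e(n\theta)J_{k-1}\big(4\pi\xi\sqrt{Nn}\big).
\]
We call $b$ \emph{admissible} if $|b(n)|\leq1$ and if, for all $|\theta|\leq\frac1{100}$,
\begin{equation}\label{eq:admissible}
|G_b(\theta,\xi)|\leq
\begin{cases}
N^{-1},&0<\xi\leq\frac1{100},\\
1,&\xi>\frac1{100}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:extend}
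Let $0<\epsilon<1$ and $q\geq q_0(\epsilon)$. For every admissible $b$ there is an $f\in\F^0$ with
\[
\|f\|\ll N^{\epsilon/2},\qquad A(m)=b(m)+O(N^{-1+\epsilon/2})\quad\text{for }m\leq3N.
\]
\end{proposition}

\begin{proof}
Take $f=\sum_nb(n)f_n$, and let $M=(3N)^{1/\eta}$. For $m\geq M$, Theorem~\ref{thm:decay} gives $A(m)\ll Nm^{-\eta}$. This is bounded and tends to zero.

For $m<M$, formula \eqref{eq:p} gives
\[
A(m)-b(m)\ll\sum_w\frac{|G_b(y_w/\lambda,\xi_w)|}{c_w},\qquad\xi_w=\frac{\sqrt{m/N}}{\lambda c_w}.
\]
We apply Lemma~\ref{lem:count} with $\sigma=\epsilon\eta/6$ and $Y=M^3$. Trivially $G_b(\theta,\xi)\ll N^2\xi$, so the words with $c_w>Y$ contribute $O(N^2M^{\frac12}Y^{-\frac12})=O(N^{-1})$. For the other words, $\sum c_w^{-1}\ll N^{\epsilon/2}$, and we use \eqref{eq:admissible}. When $m\leq3N$ we have $\xi_w\leq\sqrt3/\lambda\leq\frac1{100}$ for every $w$, so the stronger bound in \eqref{eq:admissible} applies throughout.
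\end{proof}

\subsection{An oscillating sequence}

Let $(\kappa,\ell)$ be an exponent pair with $\ell<1$, and put
\[
\nu=\frac{2-2\ell}{1+2\kappa}\in(0,1],\qquad K=N^\nu,\qquad b_0(t)=W(t/N)\,e\big(2K\sqrt{Nt}\big).
\]
This choice ensures that
\begin{equation}\label{eq:balance}
K^\kappa N^{\ell-\frac12}=(N/K)^{\frac12},\qquad K=(NK^2)^{\vartheta(\kappa,\ell)}.
\end{equation}
Correlation with $b_0$ detects a large partial sum near $qNK^2$.

\begin{lemma}\label{lem:detect}
Let $0<\vartheta\leq1$. Suppose that $f\in\F$ satisfies $|\sum_{n\leq X}A(n)|\leq CX^\vartheta$ for all $X>0$. Then
\[
\sum_nA(n)\overline{b_0(n)}\ll C(N/K)^{\frac12}(NK^2)^\vartheta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:voronoi}, the sum is a constant multiple of $\sum_mA(m)H(\sqrt{m/(qN)})$, where
\[
H(\xi)=2N\int_0^\infty uW(u^2)e(-2KNu)J_{k-1}(4\pi N\xi u)\,du.
\]
Differentiate in $\xi$, insert \eqref{eq:bessel} and integrate by parts. This gives
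\[
H'(\xi)\ll N^2(1+N\xi)^{-\frac12}(1+N|\xi-K|)^{-10}.
\]
By partial summation the sum is $\ll C\int_0^\infty(N\xi^2)^\vartheta|H'(\xi)|\,d\xi$, and the lemma follows.
\end{proof}

To meet the first condition in \eqref{eq:admissible}, we must remove the frequencies of $b_0$ that lie near integers. A high finite difference does this at the cost of a logarithm. Let $L=\lceil5\log N\rceil$ and
\[
b_1(n)=\sum_{|h|\leq L}d_h\,b_0(n-h),\qquad d_h=\frac{(-1)^h}{4^L}\binom{2L}{L+h}.
\]
Then $\sum_h|d_h|=1$ and $d_0\asymp L^{-\frac12}$.

\begin{lemma}\label{lem:seed1}
For a small constant $c_1>0$ and large $N$, the sequence $b=c_1(K/N)^{\frac12}b_1$ is admissible, and
\[
\Big|\sum_nb(n)\overline{b_0(n)}\Big|\gg\Big(\frac{NK}{\log N}\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Clearly $|b_1|\leq1$. For $|\theta|\leq\frac1{100}$ write
\[
G_{b_1}(\theta,\xi)=\sum_nb_0(n)\sum_{|h|\leq L}d_h\,\phi(n+h),\qquad\phi(z)=e(\theta z)J_{k-1}\big(4\pi\xi\sqrt{Nz}\big).
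\]

Suppose first that $\xi\leq\frac1{100}$. For $\Re z\geq N/4$ we have $|\Im\sqrt{Nz}|\leq|\Im z|$, and so $|\phi(z)|\leq e^{|\Im z|/5}$. Cauchy's estimate on circles of radius $2L$ gives $|\phi^{(2L)}(t)|\leq e^{2L/5}\leq2^L$ for real $t\geq N/2$. The inner sum is $\pm4^{-L}$ times a $2L$th difference of $\phi$, and that difference is an average of values of $\phi^{(2L)}$. Hence $G_{b_1}\ll N2^{-L}\ll N^{-2}$.

Now suppose that $\xi>\frac1{100}$. By \eqref{eq:bessel} and partial summation,
\[
G_{b_1}\ll(N\xi)^{-\frac12}\max_{h,I,\pm}\Big|\sum_{n\in I}e\Big(2K\sqrt{Nn}+\theta n\pm2\xi\sqrt{N(n+h)}\Big)\Big|,
\]
where $I$ runs over the subintervals of $[N,2N]$. If $\xi/K$ is below a small enough constant, then (E4) applies and gives $G_{b_1}\ll K^\kappa N^{\ell-\frac12}$. Otherwise the trivial estimate gives $G_{b_1}\ll(N/K)^{\frac12}$. These bounds agree by \eqref{eq:balance}, so $b$ is admissible.

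Finally, $\sum_nb_1(n)\overline{b_0(n)}=\sum_hd_h\sum_nb_0(n-h)\overline{b_0(n)}$. The term $h=0$ has size $NL^{-\frac12}$. For $h\neq0$ the phase of the inner sum has second derivative of size $|h|K/N^2$. By (E2), these terms contribute $O((LK)^{\frac12}+NK^{-\frac12})$ in total, which is of smaller order.
\end{proof}

Let $\F^0_{\mathbb R}$ be the real Banach space of forms in $\F^0$ with real coefficients. If $f\in\F^0$, then also $\overline{f(-\bar z)}\in\F^0$. Thus $f=g+ig'$ with $g,g'\in\F^0_{\mathbb R}$, both of norm at most $\|f\|$. It follows that a family of linear functionals whose norms on $\F^0$ are unbounded also has unbounded norms on $\F^0_{\mathbb R}$.

\begin{proposition}\label{prop:sums}
Let $0<\epsilon<\vartheta(\kappa,\ell)$, let $\vartheta=\vartheta(\kappa,\ell)-\epsilon$, and let $q\geq q_0(\epsilon)$. The forms with $S_f(X)=O(X^{\frac{k-1}{2}+\vartheta})$ make up a meagre subspace of $\F^0_{\mathbb R}$.
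\end{proposition}

\begin{proof}
Consider the continuous functionals $\varphi_X(f)=X^{-\vartheta}\sum_{n\leq X}A(n)$ for $X\geq1$. Let $f$ be the form that Proposition~\ref{prop:extend} attaches to the sequence of Lemma~\ref{lem:seed1}. Then
\[
\Big|\sum_nA(n)\overline{b_0(n)}\Big|\geq\Big|\sum_nb(n)\overline{b_0(n)}\Big|-O(N^{\epsilon/2})\gg\Big(\frac{NK}{\log N}\Big)^{\frac12}.
\]
By Lemma~\ref{lem:detect} and \eqref{eq:balance},
\[
\sup_X|\varphi_X(f)|\gg\frac{K(NK^2)^{-\vartheta}}{\sqrt{\log N}}\geq\frac{N^\epsilon}{\sqrt{\log N}}.
\]
On the other hand, $\|f\|\ll N^{\epsilon/2}$. Letting $N\to\infty$ shows that the norms of the $\varphi_X$ are unbounded.

By the Banach--Steinhaus theorem, the set of $f\in\F^0_{\mathbb R}$ with $\sup_X|\varphi_X(f)|<\infty$ is meagre. By partial summation, it contains every $f$ with $S_f(X)=O(X^{\frac{k-1}{2}+\vartheta})$.
\end{proof}

\section{Large Values of $L(s,f)$ on the Critical Line}\label{sec:L}

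We now prescribe coefficients that imitate $n^{it}$. The resulting exponential sums can be estimated without loss, which is why \eqref{eq:mainL} is sharp.

\begin{lemma}\label{lem:seed2}
For a small constant $c_2>0$ and large $N$, the sequence $b(n)=c_2W(n/N)n^{i\pi N}$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:bessel}, $G_b(\theta,\xi)$ is the sum of two exponential sums, with smooth weights of size $O(c_2(1+N\xi)^{-\frac12})$ and with phases
\[
\psi(t)=\tfrac12N\log t+\theta t\pm2\xi\sqrt{Nt}.
\]
Put $u=\sqrt{N/t}$, so that $\frac12\leq u^2\leq1$ on the support of the weights. Then
\[
\psi'(t)=\theta+\tfrac12u^2\pm\xi u,\qquad\psi''(t)=-\frac{u(u\pm\xi)}{2t}.
\]
If $\xi\leq\frac1{100}$, then $\psi'\in[0.23,0.52]$. Poisson summation and repeated integration by parts give $G_b\ll N^{-2}$.

Let $\xi>\frac1{100}$. Where $|u\pm\xi|\geq\frac1{10}$ we have $|\psi''|\asymp\xi/N$, so (E2) bounds the unweighted sum over any interval by $O((N\xi)^{\frac12})$. Where $|u\pm\xi|<\frac1{10}$ we have
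\[
\psi'=\theta-\tfrac12u^2+u(u\pm\xi)\in[-0.61,-0.14].
\]
As $\psi''$ changes sign at most once, (E1) bounds the sum there by $O(1)$. Partial summation now gives $G_b\ll c_2$.
\end{proof}

\begin{proposition}\label{prop:L}
Let $0<\epsilon<\frac12$ and $q\geq q_0(\epsilon)$. The forms with $L(\frac12+it,f)=O((1+|t|)^{\frac12-\epsilon})$ make up a meagre subspace of $\F^0_{\mathbb R}$.
\end{proposition}

\begin{proof}
The functionals $\varphi_t(f)=(1+|t|)^{\epsilon-\frac12}L(\frac12+it,f)$ are continuous on $\F^0$. Indeed, \eqref{eq:fricke} expresses $\Lambda(s,f)$ through integrals of $f(iy)$ over $y\geq1/\lambda$.

Let $f$ be the form that Proposition~\ref{prop:extend} attaches to the sequence of Lemma~\ref{lem:seed2}. Write $\widetilde W$ for the Mellin transform of $W$. Since $L(s,f)$ is entire and grows polynomially in vertical strips,
\begin{align*}
N\ll\Big|\sum_nA(n)W(n/N)n^{-i\pi N}\Big|
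&=\Big|\frac1{2\pi i}\int_{(\frac12)}L(s+i\pi N,f)\widetilde W(s)N^s\,ds\Big|\\
&\ll N^{1-\epsilon}\sup_t|\varphi_t(f)|.
\end{align*}
As $\|f\|\ll N^{\epsilon/2}$, the norms of the $\varphi_t$ are unbounded. The Banach--Steinhaus theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pairs}]
We may assume that $\epsilon$ is small. By Baire's theorem, some $f\in\F^0_{\mathbb R}$ lies outside both of the meagre subspaces in Propositions~\ref{prop:sums} and~\ref{prop:L}. This proves Theorem~\ref{thm:pairs}. Taking $(\kappa,\ell)$ close enough to $(\frac{55}{194},\frac{110}{194})$ gives Theorem~\ref{thm:main}.
\end{proof}

\end{document}
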